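\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\oM{\overline{\mathcal{M}}}
\def\oH{\overline{\mathcal{H}}}
\def\oA{\overline{A}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\fR{\mathfrak{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\pr{{\rm pr}}
\def\bic{{\rm Bic}}
\def\Aut{{\rm Aut}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{mynot}[mydef]{Notation}
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{myth}{Theorem}
\newtheorem{mypr}[mydef]{Proposition}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mycor}[mydef]{Corollary}

\begin{document}

\title{Classes of strata of differentials by counting equations}
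\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauvaget proved that the closure of any stratum of meromorphic differentials has a tautological and explicitly computable class in the projectivized space of stable differentials. We give a short, self-contained proof of this theorem, valid in Chow groups.

The boundary terms of the induction and their multiplicities are obtained together, by counting the equations of a stratum in a space of sections of a twisted dualizing sheaf. The proof needs no plumbing of differentials, no prior description of the closure of a stratum, and no multi-scale or logarithmic compactification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strata of stable differentials}

Let $g,n,m\geq 0$ satisfy $2g-2+n+m>0$. Fix a vector $Z=(k_1,\dots,k_n)$ of nonnegative integers and a vector $P=(p_1,\dots,p_m)$ of positive integers, with sums $|Z|$ and $|P|$. Let $K\to\oM_{g,n+m}$ be the vector bundle with fiber $H^0(C,\omega_C(\sum p_jx_{n+j}))$. For $m=0$ it is the Hodge bundle.

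The order of a pole can drop in $K$. Sauvaget replaces $K$ by a cone in which the curve bubbles instead. We take his construction in coordinates \cite[Section~2]{Sau} as the definition.

\begin{mydef}\label{def:cone}
Over an \'etale chart of $\oM_{g,n+m}$, choose a local coordinate $z$ at each pole. A point of the \emph{space of stable differentials} $\oH_{g,n,P}$ is a form $\alpha\in K$ together with a tuple $(u,c_1,\dots,c_{p-2})$ for each pole of prescribed order $p\geq2$, such that near this pole
\begin{equation}\label{eq:polar}
\alpha=\Big[\Big(\frac uz\Big)^{p-1}+c_1\Big(\frac uz\Big)^{p-2}+\dots+c_{p-2}\,\frac uz+f(z)\Big]\frac{dz}{z}
\end{equation}
with $f$ holomorphic. The tuples $(u,c_k)$ and $(\theta u,\theta^kc_k)$ are identified when $\theta^{p-1}=1$. Where all the $u$ are nonzero, the tuples are determined by $\alpha$, and the charts are glued by extending this identification.
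\end{mydef}

The group $\C^*$ acts with weights $1$, $\frac1{p-1}$, $\frac k{p-1}$ on $\alpha$, $u$, $c_k$. This makes $\oH_{g,n,P}$ a cone over $\oM_{g,n+m}$, whose zero section is the locus where all these coordinates vanish. Its projectivization carries the class $\xi=c_1(\cO(1))$.

\begin{mynot}
The stratum $A_{g,Z,P}\subset\oH_{g,n,P}$ is the locus where the curve is smooth, all the $u$ are nonzero, and $\alpha$ vanishes to order exactly $k_i$ at $x_i$ for $1\le i\le n$. We write $\P\oA_{g,Z,P}\subset\P\oH_{g,n,P}$ for the closure of its projectivization.
\end{mynot}

\subsection{The tautological rings}

A class on $\oM_{g,n}$ is \emph{tautological} if it is a linear combination of push-forwards, under gluing maps, of monomials in the $\psi$-, $\kappa$- and $\lambda$-classes. Products of tautological classes, and their push-forwards under gluing and forgetful maps, are tautological and are given by explicit formulas (see \cite{Mum} and \cite[Appendix~A]{GraPan}). On a product of moduli spaces, the tautological classes are spanned by exterior products. The \emph{tautological ring of} $\P\oH_{g,n,P}$ is generated by $\xi$ and by the tautological classes of the base.

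\subsection{Statement of the results}

We reprove the main theorem of \cite{Sau}.

\begin{myth}[{\cite[Theorem~1]{Sau}}]\label{main}
For all $Z$ and $P$, the class $[\P\oA_{g,Z,P}]$ is tautological, both in the rational Chow group and in the rational cohomology of $\P\oH_{g,n,P}$, and an explicit algorithm computes it.
\end{myth}

The algorithm consists of formulas \eqref{eq:rec}, \eqref{eq:base}, \eqref{eq:push} and \eqref{eq:solve}. Forgetting the differential, or the markings, gives the two other theorems announced in \cite{Sau}.

\begin{myth}[{\cite[Theorems~2 and~3]{Sau}}]\label{mainbis}
Suppose that $|Z|-|P|=2g-2$. The closures of the following loci have tautological and explicitly computable classes:
\begin{enumerate}
\item in $\oM_{g,n+m}$, the locus of smooth curves on which $\sum k_ix_i-\sum p_jx_{n+j}$ is a canonical divisor;
\item if $m=0$ and all $k_i>0$, the locus of differentials with zeros of orders $k_1,\dots,k_n$ in the projectivized Hodge bundle over $\oM_g$.
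\end{enumerate}
\end{myth}

\subsection{An example}

As in \cite{Sau}, we raise the order of one zero at a time. The next Taylor coefficient $t$ at this zero is a section of a line bundle on the closure of the stratum, and the difficulty is to find the boundary part of its divisor. Here is the idea in the case of one node.

Let $C^\top\cup C^\bot$ be a curve whose node is smoothed by $zw=q$, with the chosen zero on $C^\bot$. Consider differentials that are close to a form $\eta^\top=(z^\kappa+\cdots)\,dz/z$ on $C^\top$ and to $t\eta^\bot$ on $C^\bot$. Comparing the two expressions near the node gives
\[
q^\kappa=\gamma t,\qquad\gamma\text{ invertible}.
\]
If this is the only constraint on $q$ and $t$, then $\{t=0\}=\{q^\kappa=0\}$ has multiplicity~$\kappa$. To see that it is, we write down all the other equations of the stratum. At $t=q=0$ they define the product of the strata of $\eta^\top$ and $[\eta^\bot]$. This product is smooth and its codimension is the number of equations, so the implicit function theorem applies.

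The count works provided that the number of conditions on residues does not jump at $t=0$. We ensure this by taking the limit of these conditions in a Grassmannian.

\subsection{Related work}

\subsubsection*{The original proof}
The induction formula and its two spaces of residues are due to Sauvaget, who started from a computation of Zvonkine. Our Theorem~\ref{ind} is the version of \cite[Theorem~5]{Sau} for vector bundles (see also \cite{PolSau}); only its proof is new. The proof in \cite{Sau} uses the description of the closure of a stratum by Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM1}, extended to residue conditions. It then determines which graphs give divisors, and finds their multiplicities by plumbing differentials in standard coordinates. Section~\ref{sec:boundary} replaces these three steps. We also avoid semi-stable curves and the classes of boundary strata, by running the induction on $\oM_{g,n}$ and returning to the cone only at the end.

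\subsubsection*{Other approaches}
Costantini, M\"oller and Zachhuber \cite{CMZ} derive Sauvaget's divisor relations on the space of multi-scale differentials constructed in \cite{BCGGM2}. Theorem~\ref{mainbis}(1) also follows from the formula conjectured in the appendix of \cite{FarPan} and proved in \cite{HolSch} and \cite{BHPSS}. That route relies on the theory of double ramification cycles (see also \cite{ChiHol}).

\subsubsection*{Sources of the method}
Smoothing by a dimension count goes back to Eisenbud and Harris \cite{EisHar}, and was applied to twisted canonical divisors in \cite{Chen} and \cite{FarPan}. Temkin and Tyomkin \cite{TemTyo} deduce the global residue condition of \cite{BCGGM1} from the fact that residues form a flow on the dual graph. Amini, Esteves and Garcez \cite{AEG} identify this condition with a limit of the space of flows. Our base $\{q_e^{\kappa_e}=\gamma_et\}$ and its twisted line bundle are elementary cases of constructions in \cite{Hol} and \cite{MarWis}, and the ring $\C[q_e]/(q_e^{\kappa_e})$ appears in \cite{HolSch} for the double ramification locus.

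The work closest to our Proposition~\ref{pr:local} is that of Grushevsky, Holmes and M\"oller \cite{GHM}. They cut out the whole multi-scale space by period equations in a space of logarithmic maps, and prove that it is smooth. We need only two levels and generic points, where transversality follows from the smoothness of the open strata. No result of the papers cited in this subsection is used in our proofs.

\subsection{Plan of the paper}

Section~\ref{sec:strata} shows that the open strata are cut out transversally. Section~\ref{sec:boundary} studies their boundary in codimension one, and Section~\ref{sec:induction} deduces the induction formula. Theorems~\ref{main} and~\ref{mainbis} are proved in Section~\ref{sec:cone}. Section~\ref{sec:example} tests the formula on the Weierstrass divisor.

We work over $\C$. Chow groups have rational coefficients, $\P$ denotes the space of lines, and $\pr$ denotes the projection to the moduli space of curves. Local arguments take place over the base $U$ of a Kuranishi family \cite[Chapter~XI]{ACG}. Near a node $e$ this family is $z_ew_e=q_e$, the $q_e$ are part of a coordinate system on $U$, and their common zero locus is the Kuranishi space of the pointed normalization.

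\section{Stratification of spaces of differentials}\label{sec:strata}

\subsection{Definitions, notation}

A form $(cz^a+\cdots)\,dz/z$ with $c\neq0$ has \emph{logarithmic order} $a$ at $z=0$.

\begin{mydef}
A \emph{type} $\tau$ consists of:
\begin{itemize}
\item a nonempty finite set $J$ and, for each $j\in J$, a genus $g_j$ and a finite set $I_j$ with $2g_j-2+|I_j|>0$;
\item an integer $a_i$ for each $i\in I=\bigsqcup I_j$;
\item a linear subspace $R$ of
\[
\fR=\Big\{r\in\C^I:\ r_i=0\text{ if }a_i>0,\quad\sum_{i\in I_j}r_i=0\text{ for all }j\Big\}.
\]
\end{itemize}
We set $\oM_\tau=\prod_j\oM_{g_j,I_j}$, and view its points as possibly disconnected curves.
\end{mydef}

Let $K_\tau\to\oM_\tau$ be the space of sections of $\omega_C(\sum_{a_i\le0}(1-a_i)x_i)$ whose vector of residues at the markings lies in $R$. By Serre duality, the only constraint on the polar parts at the markings is the residue theorem on each connected component. Hence $K_\tau$ is a vector bundle. It is filtered by the Hodge bundles $\mathbb E_j$, the trivial bundle $R$, and the powers $\cL_i^{-k}$ of the cotangent lines for $1\le k\le-a_i$. In particular
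\begin{equation}\label{eq:chern}
c(K_\tau)=\prod_jc(\mathbb E_j)\prod_{a_i<0}\prod_{k=1}^{-a_i}(1-k\psi_i).
\end{equation}

\begin{mynot}
Consider the open subset of $K_\tau$ where $C$ is smooth and $\alpha$ is nonzero on each component. Let $A_\tau$ be its closed substack where $\alpha$ has logarithmic order at least $a_i$ at each $x_i$. It is defined by the vanishing of $\sum_{a_i>0}(a_i-1)$ Taylor coefficients, so its expected dimension is
\begin{equation}\label{eq:dim}
d(\tau)=\dim\oM_\tau+\sum_jg_j+\dim R-\sum_ia_i+\#\{i:a_i>0\}.
\end{equation}
Its closure in $K_\tau$ is $\oA_\tau$.
\end{mynot}

\subsection{Dimension of the strata}

The next lemma is the infinitesimal form of period coordinates. The argument is classical (compare \cite{Pol} and \cite{Mol}).

\begin{mylem}\label{lem:smooth}
The stack $A_\tau$ is empty or smooth of pure dimension $d(\tau)$.
\end{mylem}

\begin{proof}
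The dimension is at least $d(\tau)$ at every point $(C,\alpha)$. It is therefore enough to show that the space $T$ of first-order deformations with constant residues has dimension at most $d(\tau)-\dim R$.

We use the analytic topology. Let $\cT=T_C(-\sum x_i)$, and let $\cN\subset\omega_C(\sum(1-a_i)x_i)$ be the subsheaf of forms without residues. The Lie derivative $\theta\mapsto d\langle\theta,\alpha\rangle$ maps $\cT$ to $\cN$. Deform the pointed curve by a cocycle $(\theta_{kl})$ of $\cT$. A deformation of $\alpha$ with constant residues is then a cochain $(\beta_k)$ of $\cN$ with $\beta_k-\beta_l=d\langle\theta_{kl},\alpha\rangle$. This gives an exact sequence
\[
H^0(\cN)\to T\to H^1(\cT)\to H^1(\cN).
\]
Away from the markings and the zeros we can write $\alpha=dz$, and the Lie derivative is $f\partial_z\mapsto df$. So the cokernel of $\cT\to\cN$ has finite support, and $\theta\mapsto\langle\theta,\alpha\rangle$ embeds its kernel in the constant sheaf $\C$ with a quotient of finite support. It follows that the cokernel of $H^1(\cT)\to H^1(\cN)$ has dimension at most $h^2(C,\C)=|J|$. By Riemann--Roch,
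\[
h^0(\cN)-h^1(\cN)=\sum_j(g_j-1)+\sum_i(1-a_i)-\#\{i:a_i\le0\}.
\]
Therefore $\dim T\le h^1(\cT)+h^0(\cN)-h^1(\cN)+|J|=d(\tau)-\dim R$.
\end{proof}

Raising a nonzero $a_i$ by one lowers $d(\tau)$ by one. This gives the following corollary.

\begin{mycor}\label{cor:exact}
If $a_i\neq0$, the logarithmic order at $x_i$ is exactly $a_i$ on a dense open subset of $A_\tau$.
\end{mycor}

\section{Boundary components of strata}\label{sec:boundary}

Fix a type $\tau$ and a marking $i_0$ with $a_{i_0}\geq1$. Put $d=d(\tau)$, and let $\tau^+$ be obtained from $\tau$ by raising $a_{i_0}$ by one. Let $s(\alpha)$ be the coefficient of $z^{a_{i_0}}dz/z$ in $\alpha$ at $x_{i_0}$. It defines a section $s$ of $\cO(1)\otimes\cL_{i_0}^{a_{i_0}}$ on $\P\oA_\tau$. By Corollary~\ref{cor:exact}, $\dv(s)$ is a well-defined cycle of dimension $d-2$.

We call a subset of $\P K_\tau$ \emph{negligible} if it lies in a countable union of closed substacks of dimension at most $d-3$.

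\subsection{Graphs with level structures}

Let $\Gamma$ be the dual graph of a curve in $\oM_\tau$, with connected components labeled by $J$. It has vertices $V$, edges $E$ and half-edges $H$, which include the legs $I$. A \emph{flow} is a vector $r\in\C^H$ that sums to zero at each vertex, satisfies $r_h+r_{h'}=0$ on each edge $\{h,h'\}$, and restricts to an element of $R$ on the legs. The space $F$ of flows is an extension of $R$ by $H_1(\Gamma,\C)$, so
\[
\dim F=\dim R+h^1(\Gamma).
\]

\begin{mydef}
A \emph{level structure} on $\Gamma$ is a function $\ell:V\to\N$ taking the value $0$, together with rational \emph{slopes} $\kappa_h=-\kappa_{h'}$ for each edge $\{h,h'\}$, such that $\kappa_h$ has the same sign (positive, zero or negative) as $\ell(h')-\ell(h)$. Here a half-edge has the level of its vertex.
\end{mydef}

For $t\neq0$ put $F_t=t^{-\ell}F$, where $t^{-\ell}$ multiplies $r_h$ by $t^{-\ell(h)}$. Let $F_0$ be the limit of $F_t$ in the Grassmannian as $t\to0$. If a flow $r$ vanishes on the levels greater than $k$, then $t^{k-\ell}r$ tends to the restriction of $r$ to level $k$. Comparing dimensions, we get
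\begin{equation}\label{eq:graded}
F_0=\bigoplus_k\big\{\,r|_{\ell=k}\ :\ r\in F,\ r|_{\ell>k}=0\,\big\}.
\end{equation}
In particular, the elements of $F_0$ vanish on the half-edges of positive slope. We can thus define a type $\tau_\Gamma$ with components $V$, markings $H$ and residue space $F_0$, by keeping the $a_i$ on the legs and setting $a_h=\lceil\kappa_h\rceil$ on the other half-edges.

\begin{mylem}\label{lem:count}
We have $d(\tau_\Gamma)=d-b$, where $b$ is the number of edges whose slope is not a nonzero integer.
\end{mylem}

\begin{proof}
In \eqref{eq:dim}, the sum of the genera decreases by $h^1(\Gamma)$ and the dimension of the residue space increases by $h^1(\Gamma)$. Each edge contributes $-1$ to the first term. Its contribution to the last two terms is $1$ if its slope is a nonzero integer, and $0$ otherwise.
\end{proof}

\begin{mydef}
A \emph{bi-colored graph} is a graph with a level structure that has exactly two levels, $0$ (top) and $1$ (bottom), such that the leg $i_0$ is at the bottom and all slopes are nonzero integers. It may have no edges. We write $\kappa_e$ for the positive slope of the edge $e$, and $m(\Gamma)=\prod_e\kappa_e$.
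\end{mydef}

For a bi-colored graph, \eqref{eq:graded} splits $\tau_\Gamma$ into a top type $\tau^\top$ and a bottom type $\tau^\bot$, and $d(\tau^\top)+d(\tau^\bot)=d$. The stratum $A_{\tau^\top}$ is empty unless $\sum_{h\text{ at }v}(a_h-1)\le2g_v-2$ at each top vertex $v$. These inequalities bound the slopes. We denote by $\bic$ the finite set of isomorphism classes of bi-colored graphs that satisfy them.

\begin{mynot}
For $\Gamma\in\bic$, put $X_\Gamma=\P\oA_{\tau^\top}\times\P\oA_{\tau^\bot}$. It has pure dimension $d-2$. The morphism
\[
\iota_\Gamma:X_\Gamma\to\P K_\tau
\]
glues the two curves and extends the top form by zero. Let $X_\Gamma^{\rm gen}\subset\P A_{\tau^\top}\times\P A_{\tau^\bot}$ be the open set where the logarithmic orders at $x_{i_0}$ and at the branches of the nodes are exactly the prescribed ones. It is dense in $X_\Gamma$ by Corollary~\ref{cor:exact}.
\end{mynot}

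\subsection{Limits along arcs}

An \emph{arc} in $\oA_\tau$ is a holomorphic family $(C_\epsilon,\alpha_\epsilon)$ in $K_\tau$, over a small disk $\Delta$, that lies in $A_\tau$ for $\epsilon\neq0$ and has $\alpha_0\neq0$. By the curve selection lemma, each local branch of $\oA_\tau$ at a point with $\alpha_0\neq0$ contains an arc through this point that lies in no other branch.

An arc defines a level structure on the dual graph $\Gamma$ of $C_0$. The level $\ell(v)$ is the vanishing order of $\alpha$ along the component $C_v$, and
\[
\kappa_h=\frac{\ell(h')-\ell(h)}{\ord_\epsilon q_e}\qquad\text{for }e=\{h,h'\}.
\]
The \emph{leading form} $\eta$ of the arc is the form on the normalization of $C_0$ that is equal to $\lim\epsilon^{-\ell(v)}\alpha_\epsilon$ on $C_v$.

\begin{mylem}\label{lem:limit}
The leading form belongs to $A_{\tau_\Gamma}$.
\end{mylem}

\begin{proof}
The form $\eta$ is nonzero on each component, is holomorphic away from the special points, and has logarithmic order at least $a_i$ at $x_i$. Near a node $zw=q$, where $z$ is the coordinate on the branch $h$, expand
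\[
\alpha=\sum_{k\in\mathbb Z}f_k(\epsilon)\,z^k\frac{dz}z=-\sum_{k\in\mathbb Z}f_k(\epsilon)\,q^kw^{-k}\frac{dw}w.
\]
Cauchy's formula on two fixed circles, one in $z$ and one in $w$, gives
\[
\ord f_k\geq\ell(h),\qquad\ord f_k+k\ord q\geq\ell(h').
\]
If $z^kdz/z$ occurs in $\eta$, then $\ord f_k=\ell(h)$, and so $k\geq\kappa_h$.

The integrals of $\alpha_\epsilon/2\pi i$ along these circles and around the markings form a flow $r(\epsilon)$, by Stokes' theorem. The vector of residues of $\eta$ is $\lim\epsilon^{-\ell}r(\epsilon)$, which lies in~$F_0$.
\end{proof}

\begin{mycor}\label{cor:two}
Outside a negligible set, every zero $y\notin\P A_{\tau^+}$ of $s$ has the following property. Each arc with $[\alpha_0]=y$ has exactly two levels. If we rename them $0$ and $1$, its graph $\Gamma$ belongs to $\bic$, and its leading form defines a point of $\iota_\Gamma^{-1}(y)$.
\end{mycor}

\begin{proof}
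Consider an arc with $s(\alpha_0)=0$, and let $\nu$ be the number of its levels. Put $\delta=1$ if $\ell(i_0)=0$, and $\delta=0$ otherwise. If $\delta=1$ then $s(\eta)=0$, so we may raise $a_{i_0}$ by one in $\tau_\Gamma$. By Lemmas~\ref{lem:smooth}, \ref{lem:count} and~\ref{lem:limit}, $\eta$ lies in a stratum of dimension $d-b-\delta$.

By \eqref{eq:graded}, the torus $(\C^*)^\nu$ acts on this stratum by scaling the levels separately. Its orbits have dimension $\nu$, and $y=[\alpha_0]$ depends only on the orbit of $\eta$. Hence $y$ lies in a set of dimension at most $d-b-\delta-\nu$ that depends only on the level structure. There are countably many level structures, so outside a negligible set we have $b+\delta+\nu\le2$ for every arc.

If $\nu=1$, then $\delta=1$ and $b=0$. As all slopes vanish, there are no edges, and $y\in\P A_{\tau^+}$. Otherwise $\nu=2$ and $b=\delta=0$, which is the claim.
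\end{proof}

\subsection{Neighborhood of a boundary point}

Let $\Gamma\in\bic$, and let $([\eta^\top],[\eta^\bot])$ be a point of $X^{\rm gen}_\Gamma$. Let $U$ be the Kuranishi space of the glued curve $C_0=C^\top\cup C^\bot$. Fix a coordinate at $x_{i_0}$ over $U$, so that $s$ becomes a function, and normalize $s(\eta^\bot)=1$. The nearby pairs of forms with this normalization form a germ $G$, which is a chart of $A_{\tau^\top}\times\P A_{\tau^\bot}$. By Lemma~\ref{lem:smooth}, $G$ is smooth of dimension $d-1$.

\begin{mypr}\label{pr:local}
There exist a reduced germ $Y\supset G$ of pure dimension $d$ and a holomorphic map $\varphi:Y\to\oA_\tau|_U$ with the following properties, where $t=s\circ\varphi$.
\begin{enumerate}
\item The open set $\{t\neq0\}$ is dense in $Y$, and $\varphi$ is injective on it.
\item We have $\dv(t)=m(\Gamma)[G]$. On $G$, the map $\varphi$ extends the top form by zero.
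\item Consider an arc through $(\eta^\top,0)$ that has two levels, the slopes of $\Gamma$, and a leading form proportional to $\eta^\bot$ on $C^\bot$. This arc lifts to $Y$.
\end{enumerate}
\end{mypr}

\begin{proof}
\emph{The twisted line bundle.}
In $U\times\C\times(\C^*)^E$, with coordinates $t$ and $\gamma_e$ on the last factors, let
\[
B=\{\,q_e^{\kappa_e}=\gamma_et\ \text{ for all }e\in E\,\}.
\]
The locus $\{t=0\}\subset B$ has dimension $\dim U$. So $B$ is a complete intersection of dimension $\dim U+1$, on which $t$ is not a zero divisor.

Pull back the universal curve to $B$, and let $z_e$ be the coordinate on the top branch of the node $e$. Let $L\subset\omega(\sum_i(1-a_i)x_i)$ be the subsheaf of forms that are divisible by $z_e^{\kappa_e}$ near each node $e$, and by $t$ near the other points of $C^\bot$. These conditions agree on overlaps because $z_e^{\kappa_e}w_e^{\kappa_e}=\gamma_et$. Thus $L$ is a line bundle, generated near $e$ by
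\[
z_e^{\kappa_e}\frac{dz_e}{z_e}=-\gamma_et\,w_e^{-\kappa_e}\frac{dw_e}{w_e}.
\]
Over $B_0=\{t=0,\ q_e=0\text{ for all }e\}$, a section $\alpha$ of $L$ is therefore the same as a pair of forms, $\alpha$ on the top curve and $\alpha/t$ on the bottom curve. These forms have logarithmic orders at least $a_h$ at all half-edges, and their coefficients of $z_e^{\kappa_e}dz_e/z_e$ and $w_e^{-\kappa_e}dw_e/w_e$ are related by
\begin{equation}\label{eq:match}
f_e^\bot=-\gamma_ef_e^\top.
\end{equation}
This description holds after any base change to a space over $B_0$. For pairs in $G$ both coefficients are invertible, so \eqref{eq:match} simply determines $\gamma_e$. From now on we work near the section given by $(\eta^\top,\eta^\bot)$.

\smallskip
\emph{The equations.}
Choose a set $\Sigma$ of disjoint auxiliary sections, away from the nodes and the markings. Take enough of them on each irreducible component of $C_0$, and at least one, so that $L(\Sigma)$ has no $H^1$ on the fibers. Its direct image $W$ is a vector bundle on $B$, compatible with base change, with
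\[
\rk W=\sum_j(g_j-1)+\sum_i(1-a_i)+|\Sigma|.
\]
Add $\Sigma$ to the legs of $\Gamma$. Let $\widetilde F\supset F$ be the space of flows on this graph, where the only condition at the legs is now $r_i=0$ for $a_i>0$. The codimension of $F$ in $\widetilde F$ is
\[
c=|\Sigma|+\#\{i:a_i\le0\}-|J|-\dim R.
\]
Comparing with \eqref{eq:dim}, we find
\begin{equation}\label{eq:index}
\dim U+\rk W-c=d.
\end{equation}
The spaces $F_t\subset\widetilde F_t=t^{-\ell}\widetilde F$, completed by their limits at $t=0$, are vector bundles over the $t$-line.

Around each half-edge of the enlarged graph, fix a small circle on the corresponding component. Integrate $\alpha/2\pi i$ along the top circles and $\alpha/2\pi it$ along the bottom circles. We obtain a vector $\rho(\alpha)$, which is holomorphic on $W$ and linear on its fibers. By Stokes' theorem $\rho$ takes values in $\widetilde F_t$ for $t\neq0$. This remains true on all of $B$, since $t$ is not a zero divisor. We define $Y\subset W$ by
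\begin{equation}\label{eq:Y}
\rho(\alpha)=0\ \text{ in }\widetilde F_t/F_t,\qquad s(\alpha/t)=1.
\end{equation}
These are $c+1$ equations. We read them, scheme-theoretically, on two loci.
\begin{itemize}
\item For $t\neq0$ they say that $\alpha$ has no pole on $\Sigma$, that its residues lie in $R$, and that $t=s(\alpha)$. As $\gamma_e=q_e^{\kappa_e}/t$, this identifies $Y\cap\{t\neq0\}$ with an open subset of $A_\tau|_U$.
\item Over $B_0$ they say that the two forms have no pole on $\Sigma$, that their residues lie in $F_0$, and that the bottom form is normalized. By \eqref{eq:match}, $Y|_{B_0}=G$.
\end{itemize}

\smallskip
\emph{Proof of the first two points.}
Trivialize $W$, and extend the equations \eqref{eq:Y} to functions $\phi_0,\dots,\phi_c$ on the manifold $U\times\C\times(\C^*)^E\times\C^{\rk W}$. The functions $\phi_k$, $t$ and $q_e$ cut out the smooth germ $G$. By \eqref{eq:index}, their number $c+2+|E|$ is its codimension. They are therefore part of a coordinate system, and
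\[
Y\cap\{t=0\}=\{\phi_k=0,\ t=0,\ q_e^{\kappa_e}=0\}\simeq G\times{\rm Spec}\ \C[q_e]_{e\in E}\big/(q_e^{\kappa_e})_{e\in E}.
\]
This space has dimension $d-1$ and multiplicity $m(\Gamma)$. It follows that $Y$ is a complete intersection of dimension $d$ and that $t$ is not a zero divisor on $Y$. Hence $Y\cap\{t\neq0\}$ is dense, and $Y$ is reduced because this open set is smooth. The map $\varphi$ forgets $t$ and $\gamma$ and regards $\alpha$ as a section of $\omega(\sum(1-a_i)x_i)$. This proves (1) and (2).

\smallskip
\emph{Proof of the third point.}
Let $0$ and $k$ be the levels of the arc, and put $t=s(\alpha_\epsilon)$. Then $\ord t=k=\kappa_e\ord q_e$. So the functions $\gamma_e=q_e^{\kappa_e}/t$ are invertible on $\Delta$ and define a map $\Delta\to B$. The form $\alpha$ is a section of the pull-back of $L$ away from the nodes of $C_0$, and hence everywhere, because the total space of the family is normal. Its value at $\epsilon=0$ is the pair $(\eta^\top,\eta^\bot)$, which determines the $\gamma_e(0)$ by \eqref{eq:match}. It satisfies \eqref{eq:Y} for $\epsilon\neq0$, and thus for all $\epsilon$.
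\end{proof}

\section{The induction formula}\label{sec:induction}

\subsection{The divisor of $s$}

We keep the notation of Section~\ref{sec:boundary}.

\begin{myth}\label{ind}
The following equality of cycles holds on $\P K_\tau$:
\[
\dv(s)=[\P\oA_{\tau^+}]+\sum_{\Gamma\in\bic}\frac{m(\Gamma)}{|\Aut(\Gamma)|}\,\iota_{\Gamma*}[X_\Gamma].
\]
\end{myth}

\begin{proof}
Both sides have dimension $d-2$, so it is enough to compare them near each point $y$ outside a negligible set. We discard the set of Corollary~\ref{cor:two}, the set $\P\oA_{\tau^+}\setminus\P A_{\tau^+}$, the sets $\iota_\Gamma(X_\Gamma\setminus X_\Gamma^{\rm gen})$, and the points over which some $\iota_\Gamma$ has a fiber of positive dimension.

Near a point of $\P A_{\tau^+}$, the zero scheme of $s$ is $\P A_{\tau^+}$, which is reduced by Lemma~\ref{lem:smooth}. No graph contributes there, so the two sides agree.

Let $y$ be any other point in the support of either side. Then
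\[
y=\iota_\Gamma([\eta^\top],[\eta^\bot])
\]
for a point of some $X^{\rm gen}_\Gamma$; for the left-hand side this is Corollary~\ref{cor:two}. These data are determined by $y$. Indeed, $\Gamma$ is the dual graph of the curve, the top components are those on which the form is nonzero, and the $\kappa_e$ are its logarithmic orders at the nodes. The class $[\eta^\bot]$ is unique because two choices would span a pencil contracted by $\iota_\Gamma$.

We now work over $U$ and pull the cycles back to $K_\tau$, near $(\eta^\top,0)$. Over $U$, the preimages of $y$ in $X_\Gamma$ correspond to the $|\Aut(\Gamma)|$ isomorphisms between $\Gamma$ and the bi-colored dual graph of $y$. Each of them contributes the germ $G$. So the right-hand side is $m(\Gamma)\varphi_*[G]$, with $\varphi$ as in Proposition~\ref{pr:local}.

By the uniqueness of $[\eta^\bot]$, the fiber $\varphi^{-1}(\eta^\top,0)$ is a single point. Hence $\varphi$ is a finite map of germs, and its image is a union of branches of $\oA_\tau$. By Corollary~\ref{cor:two} and the uniqueness of the data, every arc through $(\eta^\top,0)$ satisfies the hypothesis of Proposition~\ref{pr:local}(3). So every branch lies in the image. As $\varphi$ is generically injective, $\varphi_*[Y]=[\oA_\tau]$. The projection formula now gives
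\[
\dv(s)=\varphi_*\dv(t)=m(\Gamma)\varphi_*[G].\qedhere
\]
\end{proof}

\subsection{Segre classes of strata}

For any type $\tau$ and any $k\geq0$, put
\[
S_k(\tau)=\pr_*\big(\xi^k\cap[\P\oA_\tau]\big)\in A_*(\oM_\tau).
\]

\begin{mypr}\label{pr:segre}
The classes $S_k(\tau)$ are tautological and explicitly computable.
\end{mypr}

\begin{proof}
The class of $\dv(s)$ is $(\xi+a_{i_0}\psi_{i_0})\cap[\P\oA_\tau]$, and $\iota_\Gamma^*\xi$ is the class $\xi$ of the top factor. Multiply Theorem~\ref{ind} by $\xi^k$ and push it forward. Writing $\zeta_\Gamma$ for the gluing map, we get
\begin{equation}\label{eq:rec}
S_k(\tau^+)=S_{k+1}(\tau)+a_{i_0}\psi_{i_0}S_k(\tau)-\sum_{\Gamma\in\bic}\frac{m(\Gamma)}{|\Aut(\Gamma)|}\,\zeta_{\Gamma*}\big(S_k(\tau^\top)\times S_0(\tau^\bot)\big).
\end{equation}
We use induction first on $\chi(\tau)=\sum_j(2g_j-2+|I_j|)$, and then on $\sum_{a_i>0}(a_i-1)$. The integers $\chi(\tau^\top)$ and $\chi(\tau^\bot)$ are positive and add up to $\chi(\tau)$. Thus \eqref{eq:rec} reduces the proposition to the case where all $a_i\le1$.

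In that case $A_\tau$ is open in $K_\tau$. It is empty exactly when all forms of $K_\tau$ vanish on some component $j$. This means that $g_j=0$, that $a_i\geq0$ on $I_j$, and that $R$ projects to zero in $\C^{I_j}$. If so, $S_k(\tau)=0$. Otherwise $\oA_\tau=K_\tau$, and \cite[Sections~3.1 and~3.2]{Ful} gives
\begin{equation}\label{eq:base}
S_k(\tau)=\text{the part of degree }k+1-\rk K_\tau\text{ of }c(K_\tau)^{-1}.
\end{equation}
This class is tautological and is computed by \eqref{eq:chern}.
\end{proof}

\section{Computation of classes of strata of stable differentials}\label{sec:cone}

We return to the data $(g,Z,P)$ of the introduction. If $P=(1)$, the residue theorem forbids the pole. We then replace $(Z,P)$ by $((Z,0),\emptyset)$. This does not change the cone, nor, by Corollary~\ref{cor:exact}, the closure of the stratum. So we assume that $P\neq(1)$. We also assume that $N=2g-2+|P|-|Z|$ is nonnegative, since the stratum is empty otherwise.

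\subsection{Marking the remaining zeros}

Let $\tau$ be the connected type of genus $g$ with
\[
a=(k_1+1,\dots,k_n+1,\,1-p_1,\dots,1-p_m),\qquad R=\fR.
\]
Let $\widehat\tau$ be obtained from $\tau$ by adding $N$ markings with $a_i=2$, and let $\pi:\oM_{g,n+m+N}\to\oM_{g,n+m}$ forget them. For degree reasons, a form in $A_{\widehat\tau}$ has exactly the prescribed orders and no other zeros. Forgetting the new markings therefore gives a map
\[
\P A_{\widehat\tau}\to\P A_{g,Z,P}\subset\P A_\tau
\]
of degree $N!$ onto its image.

This image is dense in $\P A_\tau$. Indeed, a form outside of it has a higher order at a marking with $a_i\neq0$, or a zero residue at a marking with $a_i=0$, or an unmarked multiple zero. The first case raises $a_i$. The second replaces $R$ by a hyperplane, because $P\neq(1)$. The third adds a marking with $a_i=3$. Each of them lowers the dimension \eqref{eq:dim} by one.

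\begin{mylem}\label{lem:compare}
The image in $\oH_{g,n,P}$ of any arc in $\oA_{\widehat\tau}$ has a limit at $\epsilon=0$, and this limit is not on the zero section.
\end{mylem}

\begin{proof}
Let $\cC\to\Delta$ be the family of curves, and let $\cC\to\cC'$ be the contraction obtained by forgetting the $N$ markings. Since $\cC'$ is normal, $\alpha$ is a section of $\omega(\sum p_jx_{n+j})$ on $\cC'$. So it has a limit in $K$.

Let $x$ be a pole of order $p\geq2$, with local coordinate $z$ on $\cC'$. In \eqref{eq:polar}, the functions $u^{p-1}$ and $f$ are holomorphic at $\epsilon=0$. Let $z_1(\epsilon),z_2(\epsilon),\dots$ be the forgotten zeros that tend to $x$, if there are any, with $z_1$ vanishing to the highest order. There are no other zeros near $x$ for $\epsilon\neq0$, so
\[
\alpha=u^{p-1}h(\epsilon,z)\prod_l\Big(1-\frac z{z_l}\Big)\frac{dz}{z^p},
\]
where $h$ is holomorphic and $h(\epsilon,0)=1$. The function $z/z_1$ is a local coordinate at $x$ on $\cC$. In this coordinate the leading coefficient of $\alpha$ is $(u/z_1)^{p-1}$. Hence $u/z_1$ is bounded, and so are all the $u/z_l$. Substituting $z=uT$ and comparing with \eqref{eq:polar}, we get an identity of power series in $T$:
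\begin{equation}\label{eq:series}
h(\epsilon,uT)\prod_l\Big(1-\frac u{z_l}T\Big)=1+c_1T+\dots+c_{p-2}T^{p-2}+T^{p-1}f(\epsilon,uT).
\end{equation}
Thus the $c_k$ are bounded, and the limit exists.

Suppose that it lies on the zero section. Then $\alpha$ is divisible by $\epsilon$ on $\cC'$. Sections of $\omega(\sum x_i)$ on $\cC'$ pull back to such sections on $\cC$. So $\alpha_0$ vanishes on each component of $C_0$ that is not contracted to a pole of order at least two.

At such a pole $x$, all of $u$, $c_k$ and $f$ tend to zero. By \eqref{eq:series}, so do the $u/z_l$. At a general point of a component contracted to $x$, both $z_1/z$ and $dz/z$ are regular. Hence $u/z$ tends to zero there, and \eqref{eq:polar} shows that $\alpha_0$ vanishes on this component too. This contradicts $\alpha_0\neq0$.
\end{proof}

\begin{mycor}
For all $l\geq0$ we have
\begin{equation}\label{eq:push}
e_l(Z):=\pr_*\big(\xi^l\cap[\P\oA_{g,Z,P}]\big)=\frac1{N!}\,\pi_*S_l(\widehat\tau).
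\end{equation}
\end{mycor}

\begin{proof}
Let $\widetilde A$ be the normalization of the complement of the zero section in $\oA_{\widehat\tau}$. Over a chart of $\oM_{g,n+m}$, the regular functions on the cone pull back to rational functions on $\widetilde A$. These are bounded along all arcs by Lemma~\ref{lem:compare}, so they are regular. We obtain a $\C^*$-equivariant morphism $\widetilde A\to\oH_{g,n,P}$ over $\pi$, which avoids the zero section by the same lemma. It induces a morphism $\widetilde A/\C^*\to\P\oA_{g,Z,P}$ of degree $N!$ that pulls $\xi$ back to $\xi$. The projection formula gives the result.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{mainbis}}

Let $r$ be the dimension of the fibers of $\oH_{g,n,P}$. We may assume that $r>0$. We need the projective bundle formula for this cone.

\begin{mylem}\label{lem:bundle}
The Chow group of $\P\oH_{g,n,P}$ is spanned by the classes $\xi^k\cap\pr^*\beta$ with $0\le k<r$ and $\beta\in A_*(\oM_{g,n+m})$. Moreover $\pr_*\xi^{r-1}$ is a positive rational number.
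\end{mylem}

\begin{proof}
Locally, split the surjection from $K$ onto the polar parts of order at least two. Definition~\ref{def:cone} then shows that the cone is \'etale-locally trivial. Its fiber is the quotient of $\C^r$, with positive weights, by a finite diagonal group. Taking roots of the coordinates gives a finite cover of the projectivized fiber by $\P^{r-1}$, on which $\xi$ is a positive multiple of the hyperplane class. This proves the second claim.

Each integral closed substack of $\oM_{g,n+m}$ has a dense open subset $V$ with a finite \'etale cover $V'$ that trivializes the cone. The finite map $V'\times\P^{r-1}\to\pr^{-1}(V)$ is surjective on rational Chow groups, so the first claim holds over $V$. It follows in general by excision and Noetherian induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{pr:segre} and \eqref{eq:push}, the classes $e_l(Z)$ are tautological and computable. For $Z=(0,\dots,0)$ the stratum is dense in the cone. So the same is true of the classes
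\[
\sigma_k=\pr_*\xi^{r-1+k}=e_{r-1+k}(0,\dots,0).
\]
By Lemma~\ref{lem:bundle} we can write
\[
[\P\oA_{g,Z,P}]=\sum_{k=0}^{r-1}\xi^{r-1-k}\cap\pr^*\beta_k.
\]
Multiplying by $\xi^l$ and pushing forward gives $e_l(Z)=\sum_{k\le l}\sigma_{l-k}\beta_k$ for $0\le l<r$. Since $\sigma_0$ is a positive number,
\begin{equation}\label{eq:solve}
\beta_l=\frac1{\sigma_0}\Big(e_l(Z)-\sum_{k<l}\sigma_{l-k}\beta_k\Big).
\end{equation}
Thus all the $\beta_l$ are tautological and computable. The statement in cohomology follows by taking cycle classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainbis}]
The first locus is empty if $P=(1)$. Otherwise $\P A_\tau$ maps onto it with degree one, and the class of its closure is $S_0(\tau)$. For the second locus, push $[\P\oA_{g,Z,\emptyset}]$ forward along the map that forgets the markings, and divide by the number of permutations that preserve $Z$. The result is tautological and computable because $\xi$ is a pull-back under this map.
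\end{proof}

\begin{remark}
The induction in \cite{Sau} runs through a more general statement, for disconnected curves with residue conditions \cite[Theorem~4]{Sau}. We did not need it, but it follows in the same way. If all components are stable, this section applies to the product of the cones. One marks the remaining zeros on each component, and treats a simple pole whose residue vanishes on all of $R$ as we treated $P=(1)$.

An unstable component contributes a weighted vector space modulo a finite group. There the zeros are prescribed by the vanishing of coordinates, and the residue, if any, is a coordinate. The closure of the stratum is then the product of such a quotient with the closure of a stratum on the stable components, whose residue space is the projection of $R$. This only shifts the classes $e_l$ and multiplies them by a constant.
\end{remark}

\section{An example of computation}\label{sec:example}

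We check the multiplicities on the Weierstrass divisor in $\oM_{g,1}$, for $g\geq2$. Let $\tau_a$ be the connected type of genus $g$ with one marking of logarithmic order $a\geq1$. For $a\le g$, the general fiber of $\P A_{\tau_a}$ over $\oM_{g,1}$ is a linear space of dimension $g-a$, so $S_{g-a}(\tau_a)=1$. Consider the divisor classes $D_a=S_{g-a+1}(\tau_a)$. By \eqref{eq:base} we have $D_1=-\lambda_1$, and $D_{g+1}$ is the class of the Weierstrass divisor.

Only graphs with one edge contribute to a divisor class in \eqref{eq:rec}, and both factors must then have codimension zero. Suppose that the bottom vertex has genus $i$ and that the slope is $\kappa$. Then $\dim\P A_{\tau^\bot}-\dim\oM_{\tau^\bot}=i+\kappa-a$. So $\kappa=a-i$, and both factors are equal to $1$. Let $\delta_i$ be the class of the separating boundary divisor on which the marking lies on the component of genus $i$. We obtain
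\[
D_{a+1}=D_a+a\psi_1-\sum_{i=1}^{a-1}(a-i)\,\delta_i.
\]
Summing over $1\le a\le g$ gives Cukierman's formula \cite{Cuk}:
\[
D_{g+1}=\binom{g+1}2\psi_1-\lambda_1-\sum_{i=1}^{g-1}\binom{g-i+1}2\delta_i.
\]

\end{document}
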